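\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof of the power domination bound\\ for maximal planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Power domination models the surveillance of an electrical network by a few sensors.
A set of vertices first monitors its closed neighborhood, and from then on, a monitored vertex with just one non-monitored neighbor passes the monitoring on to it.
The set is power dominating if this process reaches the whole graph.
Dorbec, Gonz\'alez and Pennarun showed, by a long structural analysis, that $\frac{n-2}{4}$ vertices suffice to power dominate a maximal planar graph of order $n\ge 6$.
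We give a short and self-contained proof of their theorem, by counting the vertices around a well chosen minimum power dominating set.
\end{abstract}

\section{Introduction}

An electrical network can be observed without measuring it everywhere, since the laws of electricity let one deduce some unknown quantities from known ones.
The question of how few measurement units are needed \citep{baldwin} became a graph problem, \emph{power domination}, in the work of \citet{haynes}.
We use its formulation in terms of vertices alone \citep{brueni}, for which we first fix some notation.

Graphs are finite and simple, and $n$ is the order of the graph $G$ under study.
We write $N(v)$ for the set of neighbors of a vertex $v$, and put $N[v]=N(v)\cup\{v\}$.
For $S\subseteq V(G)$, we put $N[S]=\bigcup_{v\in S}N[v]$ and write $G[S]$ for the subgraph induced by $S$.
We shorten $S\cup\{v\}$ to $S+v$, and $S\setminus\{v\}$ to $S-v$.

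The set $M(S)$ of vertices \emph{monitored} by $S$ is obtained from $N[S]$ by applying the following rule for as long as possible: if a monitored vertex has exactly one non-monitored neighbor, it \emph{propagates} to that neighbor, which becomes monitored.
Equivalently, $M(S)$ is the smallest set $M\supseteq N[S]$ such that no vertex of $M$ has exactly one neighbor outside $M$.
If $M(S)=V(G)$, then $S$ is a \emph{power dominating set}.
The least size of such a set is the \emph{power domination number} $\gamma_{\rm P}(G)$.

\medskip
Computing $\gamma_{\rm P}$ is NP-hard \citep{haynes}, even for planar graphs \citep{guo}, and this motivates the search for general bounds.
\citet{zhao} proved that $\gamma_{\rm P}(G)\le \frac n3$ for connected graphs of order at least three.
We are concerned with \emph{maximal planar graphs}, the planar graphs to which no edge can be added without destroying planarity.
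Our purpose is to give a new proof of the following result.

\begin{theorem}[\citealp{dgp}]\label{th:main}
Every maximal planar graph $G$ of order $n\ge 6$ satisfies $\gamma_{\rm P}(G)\le\frac{n-2}{4}$.
\end{theorem}

\citet{dgp} note that the bound is attained for $n=6$ and $n=10$, and give an infinite family with $\gamma_{\rm P}(G)=\frac n6$.
Their proof, the only one we know of, builds a power dominating set with three successive algorithms.
It requires the classification of eight special configurations, and then of seven structures on which a greedy selection can stall.

The proof below needs no such classification.
It starts from a minimum power dominating set that induces as many edges as possible, and counts private neighbors.
For domination, this method goes back to \citet{bc}.
Its analogue for power domination gives two private neighbors per vertex, and hence the bound $\frac n3$ (see \citealp{zhao,chang}).
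The new step is to show that a vertex with only two private neighbors can be compensated by a vertex that is dominated more than once.
One small ingredient, the use of $K_5$ in Lemma~\ref{lem:remote}, is adapted from Lemma~4.2 of \citet{dgp} and is proved again here.

We rely only on the following textbook facts.
A planar graph has no $K_5$ minor and no $K_{3,3}$ minor.
A maximal planar graph of order at least four is connected, each of its vertices $v$ has degree at least three, and the neighbors of $v$, taken in their order around $v$, form a cycle $C_v$ (possibly with chords).

Section~\ref{sec:poor} selects the power dominating set and studies its vertices with few private neighbors.
Section~\ref{sec:count} carries out the count.
One case of equality remains, and it is settled by a lemma whose proof is given in Section~\ref{sec:tight}.

\section{Locating poor vertices}\label{sec:poor}

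From now on, $G$ is a maximal planar graph of order $n\ge6$, and $k=\gamma_{\rm P}(G)$.
We have to show that $n\ge 4k+2$, so we may assume that $k\ge2$.
Among the power dominating sets of size $k$, we choose $S$ so that
\begin{itemize}
\item[(a)] $G[S]$ has as many edges as possible;
\item[(b)] subject to (a), the least distance in $G$ between two distinct vertices of $S$ is as small as possible.
\end{itemize}

A vertex outside $S$ is \emph{remote} if it has no neighbor in $S$, a \emph{private neighbor} of $v$ if its only neighbor in $S$ is $v$, and \emph{shared} if it has at least two neighbors in $S$.
We denote by $R$ the set of remote vertices, by $P(v)$ the set of private neighbors of $v$, and by $Z$ the set of shared vertices.
These sets and $S$ partition $V(G)$.

\begin{obs}\label{obs:exchange}
A set $T\subseteq V(G)$ is power dominating in each of the following cases:
\begin{enumerate}
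\item[(i)] $N[S]\subseteq M(T)$;
\item[(ii)] for some $v\in S$, we have $S-v\subseteq T$ and $v\in N[T]$, and at most one vertex of $P(v)$ is outside $M(T)$.
\end{enumerate}
\end{obs}

\begin{proof}
In case (i), the description of $M(S)$ as a smallest set gives $V(G)=M(S)\subseteq M(T)$.
In case (ii), we have $N[S]\subseteq N[T]\cup P(v)$.
So $v$ is monitored by $T$ and has at most one neighbor outside $M(T)$.
By propagation it has none, and (i) applies.
\end{proof}

We call a vertex $v\in S$ \emph{poor} if $|P(v)|\le 2$.

\begin{lemma}\label{lem:poor}
A poor vertex $v$ has a neighbor in $S$.
It has exactly two private neighbors, and neither of them is monitored by $S-v$.
\end{lemma}

\begin{proof}
Suppose that $v$ has no neighbor in $S$.
Then each vertex of $C_v$ is private or shared, and at least one is shared since $v$ has degree at least three.
Choose a shared vertex $w$ on $C_v$, next to a vertex of $P(v)$ if $P(v)\neq\emptyset$.
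At most one vertex of $P(v)$ is outside $N[w]$, so $S-v+w$ is power dominating by Observation~\ref{obs:exchange}(ii).
As $w$ has a neighbor in $S-v$, this set induces more edges than $S$, against (a).

Hence $v\in N[S-v]$.
Since $S-v$ is too small to be power dominating, Observation~\ref{obs:exchange}(ii) shows that at least two vertices of $P(v)$ are outside $M(S-v)$.
\end{proof}

In particular, all vertices of $S$ have at least two private neighbors.
For each $v\in S$ that has a neighbor in $S$, and so for each poor vertex, we fix one such neighbor $s$ and write $C_v=(s,w_1,\dots,w_m)$.
Let $w_i$ and $w_j$ be the first and the last vertex of $P(v)$ in this list.
We have $1<i<j<m$, because $s$ has no neighbor in $P(v)$.
We call $w_{i-1}$ and $w_{j+1}$ the \emph{flanks} of $v$ (see Figure~\ref{fig:flanks}).
A flank is a neighbor of $v$ outside $P(v)$, and it is not in $S$ since it is adjacent to a vertex of $P(v)$.
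Thus \emph{the flanks of $v$ are two distinct shared neighbors of $v$, each adjacent to a vertex of $P(v)$}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={circle,draw,fill=white,inner sep=0pt,minimum size=6mm}]
\draw[dashed] (0,0) circle (1.5);
\draw[thick] (130:1.5) arc (130:190:1.5);
\draw[thick] (-10:1.5) arc (-10:50:1.5);
\node[fill=black,text=white] (v) at (0,0) {$v$};
\node[fill=black,text=white] (s) at (270:1.5) {$s$};
\node[fill=black!20] (a) at (190:1.5) {$a$};
\node (x) at (130:1.5) {$x$};
\node (y) at (50:1.5) {$y$};
\node[fill=black!20] (b) at (-10:1.5) {$b$};
\foreach \p in {s,a,x,y,b} \draw[thick] (v)--(\p);
\end{tikzpicture}
\caption{A poor vertex $v$, its private neighbors $x=w_i$ and $y=w_j$, and its flanks $a=w_{i-1}$ and $b=w_{j+1}$. Dashed arcs are paths of $C_v$.}
\label{fig:flanks}
\end{figure}

We would like each poor vertex to make up for its missing private neighbor with its flanks.
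A flank may serve several poor vertices, but the next lemma shows that this forces further shared vertices to exist.
We say that a shared vertex \emph{links} $v$ and $v'$ if its neighbors in $S$ are exactly $v$ and $v'$.

\begin{lemma}\label{lem:link}
Let $a$ be a flank of two distinct poor vertices $v$ and $v'$, and let $Y$ be the set of vertices other than $a$ that link $v$ and $v'$.
Then
\[ |Y|+|P(v)\setminus N(a)|\ge 2 . \]
In particular, $Y\neq\emptyset$.
\end{lemma}

\begin{proof}
Put $X=P(v)\setminus N(a)$ and $X'=P(v')\setminus N(a)$.
Each of these sets has at most one vertex, so it suffices to prove the inequality.
The set $T=S-v-v'+a$ has size $k-1$, both $v$ and $v'$ lie in $N[T]$, and
\[ N[S]\subseteq N[T]\cup Y\cup X\cup X' . \]
Suppose that $|Y|+|X|\le1$.
The vertex $v$ is adjacent to all of $Y\cup X$ and to no vertex of $X'$, so propagation from $v$ gives $Y\cup X\subseteq M(T)$.
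Propagation from $v'$ then gives $X'\subseteq M(T)$.
By Observation~\ref{obs:exchange}(i), $T$ is power dominating, a contradiction.
\end{proof}

Poor vertices also force remote vertices to exist.

\begin{lemma}\label{lem:remote}
Let $v$ be a poor vertex.
\begin{enumerate}
\item[(i)] A flank of $v$ that is adjacent to only one vertex of $P(v)$ has a neighbor in $R$.
\item[(ii)] The set $R$ is not empty.
\item[(iii)] If $R=\{z\}$, then $N(z)\subseteq N[P(v)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F=V(G)\setminus M(S-v)$.
No vertex outside $F$ has exactly one neighbor in $F$, and Lemma~\ref{lem:poor} gives $P(v)\subseteq F\subseteq P(v)\cup R$.
The flanks of $v$ are shared, so they are outside $F$.
Hence a flank adjacent to only one vertex of $P(v)$ has a neighbor in $F\cap R$.
This proves (i).

Such a flank exists.
Indeed, with the notation of Figure~\ref{fig:flanks}, the cycle $C_v$ visits $a,x,y,b$ in this order.
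If both $ay$ and $bx$ were edges, they would form a subdivision of $K_5$ together with $C_v$ and the edges from $v$ to $a,x,y,b$.
Thus $F\cap R\neq\emptyset$, which proves (ii).

If $R=\{z\}$, it follows that $F=P(v)+z$.
A neighbor of $z$ outside $P(v)$ then has a second neighbor in $F$, which lies in $P(v)$.
This proves (iii).
\end{proof}

\section{Counting the vertices}\label{sec:count}

Let $q$ be the number of poor vertices.
Each of them has two private neighbors, and each other vertex of $S$ has at least three.
Therefore
\begin{equation}\label{eq:count}
n=k+\sum_{v\in S}|P(v)|+|Z|+|R|\ \ge\ 4k+(|Z|-q)+|R| .
\end{equation}

\subsection{Counting without poor vertices}

\begin{lemma}\label{lem:nopoor}
If $q=0$, then $n\ge 4k+2$.
\end{lemma}

\begin{proof}
Let $v$ and $s$ be two distinct vertices of $S$ at least possible distance.
We show that $v$ has at least five neighbors outside $S$.
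If $v$ is adjacent to $s$, we may take three private neighbors and the two flanks.
Otherwise $S$ is independent.
Suppose that $v$ has degree at most four, and let $w$ follow $v$ on a shortest path to $s$.
As $N[w]$ contains three vertices of $C_v$, the set $S-v+w$ is power dominating by Observation~\ref{obs:exchange}(ii).
It induces no fewer edges than $S$, and $w$ is closer to $s$ than $v$ is, against the choice of $S$.

Now $v$ and five of its neighbors outside $S$ form a set disjoint from the $k-1$ sets $P(v')+v'$ with $v'\in S-v$.
These are pairwise disjoint and have at least four vertices each, so $n\ge 6+4(k-1)$.
\end{proof}

\subsection{Compensating for poor vertices}

Two distinct poor vertices form a \emph{tight pair} if they have the same two flanks and no vertex other than these flanks links them.

\begin{lemma}\label{lem:shared}
We have $|Z|\ge q$.
If $|Z|=q\ge1$, then there is a tight pair.
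\end{lemma}

\begin{proof}
Let each poor vertex \emph{claim} its two flanks, as well as every vertex that links it to another vertex of $S$.
Call a shared vertex \emph{light} if at most two poor vertices claim it.
A vertex is claimed only by its neighbors, so every linking vertex is light.

We check that each poor vertex $v$ claims at least two light vertices.
This is clear if both its flanks are light.
Otherwise, some flank $a$ of $v$ is claimed by two more poor vertices $v'$ and $v''$.
Since $a$ is not a linking vertex, it is a flank of $v'$ and of $v''$.
By Lemma~\ref{lem:link}, some vertex links $v$ and $v'$, and some vertex links $v$ and $v''$.
These two vertices are distinct, light, and claimed by $v$.

The number of claims on light vertices is thus at least $2q$, and it is at most $2|Z|$.
Hence $|Z|\ge q$.

Suppose that $|Z|=q\ge1$.
Then every shared vertex is light and is claimed exactly twice, and every poor vertex claims nothing but its two flanks.
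Let $v$ be a poor vertex with flanks $a$ and $b$, and let $v'$ be the other poor vertex claiming $a$, so that $a$ is a flank of $v'$.
Any vertex linking $v$ and $v'$ is claimed by both, and is therefore a flank of both.
By Lemma~\ref{lem:link}, there is such a vertex other than $a$, and it can only be $b$.
So $v$ and $v'$ form a tight pair.
\end{proof}

The last ingredient is the following lemma, which we prove in Section~\ref{sec:tight}.

\begin{lemma}\label{lem:tight}
If there is a tight pair, then $|R|\ge2$.
\end{lemma}

Theorem~\ref{th:main} is now immediate, in the following form.

\begin{corollary}
We have $n\ge 4k+2$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:nopoor}, we may assume that $q\ge1$.
Then $|R|\ge1$ by Lemma~\ref{lem:remote}(ii), and $|Z|\ge q$ by Lemma~\ref{lem:shared}.
If $|Z|=q$, then Lemmas~\ref{lem:shared} and~\ref{lem:tight} give $|R|\ge2$.
So $(|Z|-q)+|R|\ge2$ in all cases, and \eqref{eq:count} yields the result.
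\end{proof}

\section{Handling tight pairs}\label{sec:tight}

\begin{proof}[Proof of Lemma~\ref{lem:tight}]
Let $v,v'$ be a tight pair with flanks $a$ and $b$, and suppose that $|R|\le1$.
By Lemma~\ref{lem:remote}(ii), $R$ consists of one vertex $z$.

Apply Lemma~\ref{lem:link} to the flank $a$.
Since $Y\subseteq\{b\}$, some vertex of $P(v)$ is not adjacent to $a$.
By Lemma~\ref{lem:remote}(i), $a$ is adjacent to $z$.
By symmetry, so is $b$.
Let $t$ be a third neighbor of $z$, and note that $t\notin S$ because $z$ is remote.
Put
\[ A=(P(v)+v)-t \qquad\text{and}\qquad A'=(P(v')+v')-t . \]
These sets induce connected subgraphs, as they are spanned by stars centered at $v$ and $v'$.
By Lemma~\ref{lem:remote}(iii), either $t$ lies in $P(v)$ and is adjacent to $v$, or $t$ has a neighbor in $P(v)$.
So $t$ has a neighbor in $A$, and likewise in $A'$.

The six sets $\{a\},\{b\},\{t\}$ and $\{z\},A,A'$ are pairwise disjoint, and there is an edge from each of the first three to each of the last three.
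Contracting $A$ and $A'$ gives a $K_{3,3}$ minor, which is impossible in a planar graph.
\end{proof}

\end{document}
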